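\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\zc}{z_{\mathrm{cl}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Eigenvalues of many-body systems from partition functions:\\ error bounds uniform in the particle number and the container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula that gives individual eigenvalues of an ideal gas in terms of its partition function at a real temperature is proved, with an error bound. For $N\ge2$ distinguishable particles, bosons, or fermions in dimension $D\geq 2$, the $n$-th eigenvalue is the internal energy at the temperature where the entropy equals $\ln(n/c)$, with $c$ an explicit function of $DN$. The error is at most $C\eps kT$ whenever $\eps$ is small, where $\eps$ is the relative deficit of the single-particle partition function plus the degeneracy parameter. The constant $C$ depends only on $D$. It is the same for all $N$, all open containers of finite volume, and all bounded nonnegative external fields, and the order of the error is attained. As applications, we obtain the exchange energy and the topological shift of individual eigenvalues. Moreover, we prove that P\'olya's conjecture holds for the Cartesian power $\Omega^N$ of every open set $\Omega\subset\R^D$ of finite volume once $N$ exceeds a constant depending only on $D$. The proofs rest on a new bound for the remainder of the counting function in terms of the remainder of the heat trace.
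\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues $E_1\le E_2\le\cdots$ of a many-body Hamiltonian determine its canonical partition function
\begin{equation}
Z(\beta)=\sum_n e^{-\beta E_n},
\end{equation}
and statistical mechanics often supplies $Z(\beta)$ when the eigenvalues are out of reach. Zhou and Dai \cite{ZD} proposed to use this to calculate the eigenvalues. Building on Ref.~\cite{DX}, they express the counting function $\cN(E)=\#\{n:E_n\le E\}$, away from its jumps, as
\begin{equation}
\cN(E)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{Z(\beta)}{\beta}e^{\beta E}\,d\beta,\label{perron}
\end{equation}
and solve $\cN(E_n)=n$. They derive in this way expressions for exchange energies and for the effects of external fields and of holes in the container.

Eq.~(\ref{perron}) needs the exact partition function on a whole vertical line. For gases, Ref.~\cite{ZD} inserts a few terms of a high-temperature expansion instead. Such an expansion is not valid far from the real axis, and no estimate is given for the distance between the resulting numbers and the true eigenvalues. Our problem is to calculate an individual eigenvalue from data at real temperatures, with a proved error.

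We solve this problem for weakly degenerate ideal gases. With $U$ the internal energy and $S$ the entropy, Theorem~\ref{main} states that
\begin{equation}
S(\beta)=\ln\frac n{c_\alpha}\quad\Longrightarrow\quad |E_n-U(\beta)|\le C\,\frac{\eps(\beta)}\beta .\label{intro}
\end{equation}
Here $c_\alpha$ is explicit, and $\eps(\beta)$ is a small parameter read off from the single-particle partition function. The walls, the external field, and the exchange effect shift $E_n$ by amounts of order up to $N\eps/\beta$. The error in Eq.~(\ref{intro}) is smaller by a factor $N$, so it resolves these shifts for each eigenvalue separately. No regularity of the container and no assumption on the classical dynamics is needed.

Smoothed many-body spectra have been studied by the saddle-point method \cite{Bethe}, by a Weyl expansion for identical particles \cite{HUR}, by combinatorial methods \cite{Echter}, and by combining Eq.~(\ref{perron}) with the cluster expansion \cite{LiCluster}. For distinguishable particles, the saddle-point method is justified by limit theorems of probability \cite{Khinchin,BR,Stone} as $N\to\infty$ with the single-particle spectrum fixed. We use their device of counting states under the Gibbs distribution. The general uniform estimate of that theory, the Berry--Esseen bound, gives here an error of the same order as the counting function itself. Theorem~\ref{main} gains the factor $\eps$, for every $N\ge2$ and for all three statistics.

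Remainder bounds for the counting function of a rough container were obtained by Courant \cite{Courant}, Netrusov and Safarov \cite{NS}, Frank and Larson \cite{FL}, and Jiang and Lin \cite{JL}. These bounds involve the geometry of the boundary. When applied to the configuration space $\Omega^N$, their constants also depend on $N$. The remainder of the heat trace is governed by capacity and can be much smaller than the geometry suggests \cite{BC}. But from a power-law remainder in the heat trace, general Tauberian theory yields only a relative remainder $O(1/\ln E)$ for the counting function \cite{Korevaar}. Theorem~\ref{weyl} shows that, for every open set of finite volume, the relative remainder of the counting function is bounded by that of the heat trace. A logarithm is lost for one particle and nothing is lost for two or more. Improved remainders for products are known in a different setting, that of closed manifolds \cite{IW,CG}.

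For distinguishable particles, the leading-order eigenvalue of Ref.~\cite{ZD} is exactly the lower bound conjectured by P\'olya for the set $\Omega^N$. P\'olya's inequality is known for tiling domains \cite{Polya}, for products with a factor of dimension at least two that already satisfies it \cite{Laptev}, for balls \cite{FLPS}, for thin products \cite{HW}, and for certain domains with holes \cite{JL}, among others. A recent preprint proves it for bounded simply connected planar domains \cite{TW}. For general sets it is known up to a constant factor \cite{Berezin,LY,WX,Speciel}. Theorem~\ref{polya} proves it, for all eigenvalues, on $\Omega^N$ with $\Omega$ arbitrary and $N\ge N_0(D)$.

Section~\ref{method} states and proves the eigenvalue formula. Section~\ref{box} illustrates it with a rectangular box and shows that the error bound is attained. Sections~\ref{exchange} and~\ref{topology} treat exchange energies and topological effects. Section~\ref{lower} proves P\'olya's inequality, and Section~\ref{conclusions} concludes. The appendix proves the relation between counting functions and heat kernels on which these results rest.

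\section{Calculating eigenvalues from entropy and internal energy}\label{method}

\subsection{The system}

We use units with $\hbar=2m=k=1$. Let $D\ge2$, let $\Omega\subset\R^D$ be an open set of volume $0<V<\infty$, and let $v\ge0$ be a bounded measurable potential on $\Omega$. The single-particle Hamiltonian is $A=-\Delta+v$ with Dirichlet boundary conditions. Put
\begin{equation}
z(\beta)=\tr e^{-\beta A},\qquad \zc(\beta)=\frac V{(4\pi\beta)^{D/2}},\qquad \delta(\beta)=1-\frac{z(\beta)}{\zc(\beta)} .
\end{equation}
Unless stated otherwise, the positive constants $C$, $c$ and those implied by $O(\cdot)$ \emph{depend only on $D$}. Lemma~\ref{heat} in the appendix shows that $0<\delta<1$, that $\delta(\beta)\to0$ as $\beta\to0$, and that
\begin{equation}
\delta(\beta')\le C\max(1,\beta'/\beta)\,\delta(\beta).\label{doubling}
\end{equation}

Consider $N$ noninteracting spinless particles. Set $\sigma=1$ for bosons, $\sigma=-1$ for fermions, and $\sigma=0$ for distinguishable particles. The eigenvalues $E_n$ are counted with multiplicity. Define
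\begin{equation}
U=-\partial_\beta\ln Z,\qquad S=\ln Z+\beta U,\qquad \alpha=\frac{DN}2,\qquad c_\alpha=\frac{\alpha^\alpha e^{-\alpha}}{\Gamma(1+\alpha)} .
\end{equation}
By Stirling's formula, $c_\alpha$ is comparable to $N^{-1/2}$. The degeneracy parameter and the small parameter are
\begin{equation}
\eta(\beta)=\frac{|\sigma|N}{\zc(\beta)},\qquad \eps(\beta)=\delta(\beta)+\eta(\beta).
\end{equation}
We write $\cN_K$ for the counting function of $K$ distinguishable particles, and
\begin{equation}
W_K(E)=\frac{V^KE^{DK/2}}{(4\pi)^{DK/2}\,\Gamma(1+DK/2)}
\end{equation}
for its Weyl term. The Laplace transforms of $d\cN_K$ and $dW_K$ are $z^K$ and $\zc^K$.

\subsection{The eigenvalue formula}

\begin{theorem}\label{main}
There is $\eps_0>0$, depending only on $D$, with the following property. Let $N\ge2$ and $\sigma\in\{0,\pm1\}$, and suppose that $\eps=\eps(\beta)\le\eps_0$. Then
\begin{equation}
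\cN\Big(U(\beta)+\frac y\beta\Big)=c_\alpha e^{S(\beta)}\Big[\Big(1+\frac y\alpha\Big)^\alpha+O(\eps)\Big],\qquad |y|\le1.\label{count}
\end{equation}
If moreover $S(\beta)=\ln(n/c_\alpha)$ for a positive integer $n$, then
\begin{equation}
|E_n-U(\beta)|\le C\eps/\beta .\label{eigen}
\end{equation}
\end{theorem}

The entropy is strictly decreasing in $\beta$ and tends to infinity as $\beta\to0$. For a given system, the theorem therefore covers all sufficiently large $n$. It also applies in the thermodynamic limit with $\eps$ small and fixed. Write $\beta_n$ for the solution of $S=\ln(n/c_\alpha)$. Then
\begin{equation}
U(\beta_n)=F(\beta_n)=\max_{\beta>0}F(\beta),\qquad F(\beta)=\frac{\ln(n/c_\alpha)-\ln Z(\beta)}\beta,\label{legendre}
\end{equation}
because $F'=[S-\ln(n/c_\alpha)]/\beta^2$.

The class of systems considered is invariant under dilations, so it suffices to prove the theorem at $\beta=1$. In the rest of this section, $\delta$, $\eta$, and $\eps$ denote the values at $1$, and $d=D/2$. The input from the appendix is Theorem~\ref{weyl}, which together with Eq.~(\ref{doubling}) gives
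\begin{equation}
|\cN_K(x)-W_K(x)|\le C\delta\,(1+x^{-1})\,W_K(x),\qquad x>0,\quad 2\le K\le6.\label{input}
\end{equation}

\subsection{Partition functions at complex temperatures}

Let $Z_M$ be the $M$-particle partition function if $\sigma=\pm1$, and let $Z_M=z^M/M!$ if $\sigma=0$. With $Z_0=1$ and $\sigma^0=1$, the standard recursion \cite{BF} reads
\begin{equation}
MZ_M(\beta)=\sum_{l=1}^M\sigma^{l-1}z(l\beta)Z_{M-l}(\beta).\label{recursion}
\end{equation}
Put $\rho_M=MZ_M/(zZ_{M-1})$ and $t_*=\eps^{-1/(2D+2)}$.

\begin{lemma}\label{complex}
If $\eps_0$ is small enough, then for $1\le M\le N$, $\re\beta\ge\frac12$, and $|\beta|\le t_*$,
\begin{equation}
\frac{z(\beta)}{\zc(\beta)}=1+O(\delta|\beta|^{D+1}),\qquad \rho_M(\beta)=1+O(\eta|\beta|^D),\qquad
\Big|\frac{Z_{M-1}(\beta)}{Z_M(\beta)}\Big|\le C\eta|\beta|^{d}\ \text{ if }\sigma\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
In this region $\eps|\beta|^{D+1}\le\sqrt\eps$. By Eq.~(\ref{input}),
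\[
|z(\beta)^2-\zc(\beta)^2|=\Big|\beta\int_0^\infty e^{-\beta x}(\cN_2-W_2)(x)\,dx\Big|\le C\delta|\beta|\,\zc(1)^2 .
\]
Hence $(z/\zc)^2=1+O(\delta|\beta|^{D+1})$. The region is connected and $z/\zc>0$ at $\beta=1$, so the first estimate follows.

If $\sigma=0$, then $\rho_M=1$. Otherwise we use induction, starting from $\rho_1=1$. If $|\rho_i-1|\le\frac12$ for all $i<M$, then for these $i$ we have $|Z_{i-1}/Z_i|=i/|z\rho_i|\le C\eta|\beta|^d$. Eq.~(\ref{recursion}) gives
\begin{equation}
\rho_M-1=\sum_{l=2}^M\sigma^{l-1}\frac{z(l\beta)}{z(\beta)}\frac{Z_{M-l}}{Z_{M-1}}.\label{rho}
\end{equation}
Since $|z(l\beta)|\le\zc(1)$ for $l\ge2$, the sum is bounded by $C|\beta|^d\sum_{l\ge2}(C\eta|\beta|^d)^{l-1}\le C\eta|\beta|^D$. This is at most $\frac12$, which closes the induction.
\end{proof}

We can thus write
\begin{equation}
Z_M=\frac{\zc^M}{M!}e^{\Psi_M},\qquad \Psi_M=\sum_{i=1}^M\ln\frac{z\rho_i}{\zc},\label{Psi}
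\end{equation}
where each summand is analytic and $O(\eps|\beta|^{D+1})$ in the region of the lemma. Put $b_M=-\Psi_M'(1)$. Cauchy's estimates give
\begin{equation}
b_M-b_{M-1}=O(\eps),\qquad \Psi_M,\ \Psi_M'=O(M\eps)\ \text{ on }[\tfrac34,\tfrac54].\label{cauchy}
\end{equation}
Note that $U(1)=\alpha+b_N$.

\subsection{Proof of the eigenvalue formula}

Let $\mu_M$ be the distribution of the total energy of $M$ particles in the Gibbs state at $\beta=1$, with $\mu_0$ the unit mass at $0$. Let $\gamma_r(x)=x^{r-1}e^{-x}/\Gamma(r)$ for $x\ge0$ and $\gamma_r(x)=0$ for $x<0$. Then
\begin{equation}
\cN(E)=Z(1)\,e^E\,q(E),\qquad q=\gamma_1*\mu_N .\label{tilt}
\end{equation}
We need $q$ up to an error $O(\eps N^{-1/2})$. We first replace at most six particles by classical ones, which smooths the jump of $\gamma_1$, and then treat the others by Fourier inversion.

\paragraph{Characteristic functions.}
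For $|t|\le t_*/2$, Eq.~(\ref{Psi}) gives
\[
\hat\mu_M(t)=\frac{Z_M(1-it)}{Z_M(1)}=(1-it)^{-Md}e^{itb_M+\Theta(t)},\qquad \Theta(t)=\Psi_M(1-it)-\Psi_M(1)+it\Psi_M'(1).
\]
We use Cauchy's estimates for $|t|\le\frac14$ and the bound on $\Psi_M$ for larger $|t|$. For small $\eps_0$ this yields
\[
|\Theta(t)|\le CM\eps\,t^2(1+|t|)^{D-1}\le CM\sqrt\eps\,\min(t^2,1)\le\tfrac12Md\ln|1-it| .
\]
Therefore $|\hat\mu_M(t)|\le|1-it|^{-Md/2}$, and
\begin{equation}
\big|\hat\mu_M(t)-e^{itb_M}(1-it)^{-Md}\big|\le CM\eps\,t^2(1+|t|)^{D-1}|1-it|^{-Md/2}.\label{char}
\end{equation}
Esseen's inequality \cite{Esseen} states that $\sup_x\mu([x,x+1])\le C\int_{-1}^1|\hat\mu|\,dt$ for every probability measure $\mu$. It follows that, for $0\le M\le N$,
\begin{equation}
\sup|f*\mu_M|\le\frac{C\|f\|_*}{\sqrt{M+1}},\qquad \|f\|_*=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|f| .\label{conc}
\end{equation}

\paragraph{Separating a few particles.}
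As an identity between measures, Eq.~(\ref{recursion}) reads
\[
\mu_M=\sum_{l=1}^Ma_l\,\mu^{(l)}*\mu_{M-l},\qquad a_l=\frac{\sigma^{l-1}z(l)Z_{M-l}(1)}{MZ_M(1)},
\]
where the $\mu^{(l)}$ are probability measures and $\mu^{(1)}=\mu_1$. Lemma~\ref{complex} gives $a_1=1+O(\eta)$ and $|a_l|\le(C\eta)^{l-1}$ for $l\geq2$. By Eq.~(\ref{conc}) and the inequality $M\le l(M-l+1)$,
\[
\sup|\gamma_1*(\mu_M-\mu_1*\mu_{M-1})|\le C\eta M^{-1/2}.
\]
From now on let $K=\min(N,6)$ and $M=N-K$. Applying the last bound $K$ times gives
\[
q=\gamma_1*\mu_1^{*K}*\mu_M+O(\eta N^{-1/2}).
\]
Now $\gamma_1*\mu_1^{*K}(x)=e^{-x}\cN_K(x)/z(1)^K$, while $\gamma_{1+Kd}(x)=e^{-x}W_K(x)/\zc(1)^K$. By Eq.~(\ref{input}), the difference is at most $C\delta e^{-x/2}$ for $x\ge0$, and it vanishes for $x<0$. Eq.~(\ref{conc}) then gives
\begin{equation}
q=\gamma_{1+Kd}*\mu_M+O(\eps N^{-1/2}).\label{smoothed}
\end{equation}

\paragraph{The remaining particles.}
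We claim that, uniformly in $x$,
\begin{equation}
q(x)=\gamma_{1+\alpha}(x-b_M)+O(\eps N^{-1/2}).\label{local}
\end{equation}
For $M=0$ this is Eq.~(\ref{smoothed}). For $M\ge1$ we have $Kd=3D$ and $M\ge N/7$. Put $\omega(x)=\gamma_{Md}(x-b_M)$, so that $\gamma_{1+3D}*\omega$ is the main term of Eq.~(\ref{local}).

Fix a smooth function $\phi$ that equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. Split $\gamma_{1+3D}=f_1+f_2$ with $\hat f_1(t)=\phi(t/t_*)(1-it)^{-1-3D}$. Then
\[
(1+x^2)|f_2(x)|\le\|\hat f_2\|_{L^1}+\|\hat f_2''\|_{L^1}\le Ct_*^{-3D}\le C\eps .
\]
By Eq.~(\ref{conc}) and the bound $\sup\omega\le CM^{-1/2}$, both $f_2*\mu_M$ and $f_2*\omega$ are $O(\eps M^{-1/2})$. For $f_1$, Fourier inversion and Eq.~(\ref{char}) give
\[
|f_1*\mu_M-f_1*\omega|\le CM\eps\int_\R t^2(1+t^2)^{-D-1-Md/4}\,dt\le C\eps M^{-1/2}.
\]
This proves Eq.~(\ref{local}).

\paragraph{The counting function and the eigenvalue.}
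Take $x=U+y$ with $|y|\le1$. By Eq.~(\ref{cauchy}), $x-b_M=\alpha+y+O(\eps)$. We have
\[
\gamma_{1+\alpha}(\alpha+y)=c_\alpha(1+y/\alpha)^\alpha e^{-y},
\]
and the function $(1+y/\alpha)^\alpha e^{-y}$ is Lipschitz on $|y|\le\frac32$, uniformly in $\alpha\ge2$. Since $c_\alpha\ge cN^{-1/2}$ and $Z(1)e^U=e^S$, Eqs.~(\ref{tilt}) and (\ref{local}) give Eq.~(\ref{count}).

Finally, suppose that $c_\alpha e^S=n$, and let $y=C'\eps$ with $C'$ a sufficiently large constant. Since $(1+y/\alpha)^\alpha\ge1+y$ and $(1-y/\alpha)^\alpha\le1-y/2$, Eq.~(\ref{count}) gives $\cN(U-y)<n<\cN(U+y)$. Hence $|E_n-U|\le y$, which is Eq.~(\ref{eigen}).\hfill$\square$

\section{Illustration: particles in a rectangular box}\label{box}

In this section we show that the error in Eq.~(\ref{eigen}) cannot be replaced by $o(\eps/\beta)$.

Take distinguishable particles, $v=0$, and a fixed box with sides $L_1,\dots,L_D$, where $L_1^2/L_2^2$ is irrational. In this section the implied constants may depend on the box. By Poisson summation, $z/\zc=\prod_i(1-\sqrt{\pi\beta}/L_i)$ up to terms that, with all their derivatives, are exponentially small as $\beta\to0$. The deficit and the specific heat per particle are therefore
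\begin{equation}
\delta=\sqrt{\pi\beta}\sum_i\frac1{L_i}+O(\beta),\qquad c_V=\beta^2\partial_\beta^2\ln z=\frac D2+\frac\delta4+O(\beta).
\end{equation}

Fix a small $\beta$. In the Gibbs state, the total energy $X$ is a sum of $N$ independent, identically distributed, nonlattice variables of variance $s^2=c_V/\beta^2$. Stone's local limit theorem \cite{Stone} states that for every bounded interval $I$,
\[
\sqrt{2\pi Ns^2}\;\mathrm{Prob}(X-U\in x+I)-|I|\,e^{-x^2/(2Ns^2)}\longrightarrow0\qquad(N\to\infty),
\]
uniformly in $x$. Now $e^{-S}\cN(U+y/\beta)$ is the expectation of $e^{\beta(X-U)}1_{\{\beta(X-U)\le y\}}$, and $c_\alpha\sim(\pi DN)^{-1/2}$. Hence
\[
\frac{\cN(U+y/\beta)}{c_\alpha e^S}\longrightarrow e^y\sqrt{\frac D{2c_V}} .
\]
Let $n=\lceil c_\alpha e^{S(\beta)}\rceil$. This number grows exponentially in $N$, and $dU=dS/\beta$, so $\beta_n\to\beta$ and $U(\beta_n)-U(\beta)\to0$. We conclude that
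\begin{equation}
\lim_{N\to\infty}\beta\,[E_n-U(\beta_n)]=\frac12\ln\frac{2c_V}D=\frac\delta{4D}+O(\beta).
\end{equation}
Here $\eps=\delta$ is of order $\sqrt\beta$, so the error in Eq.~(\ref{eigen}) is attained.

\section{Identical particles in containers and external fields: exchange energies}\label{exchange}

The leading-order eigenvalue of Ref.~\cite{ZD} is
\begin{equation}
E_n^0=\frac{4\pi}{V^{2/D}}\Big[(N!)^{|\sigma|}\,\Gamma(1+\alpha)\,n\Big]^{1/\alpha},\label{E0}
\end{equation}
the solution of $W_N(E)=(N!)^{|\sigma|}n$. The corresponding inverse temperature is $\beta_0=\alpha/E_n^0$. We now calculate the first corrections. The walls and the external field enter only through $\delta$.

\begin{theorem}\label{expansion}
Let $N\ge2$, and evaluate $\delta$, $\eta$, and $\eps$ at $\beta_0$. If $\eps$ is below a positive constant depending only on $D$, then
\begin{equation}
E_n=E_n^0\Big[1+\frac2D\,\delta-\frac{\sigma}{2^{D/2}D}\,\eta+O\Big(\eps^2+\frac\eps N\Big)\Big].\label{first}
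\end{equation}
The $n$-th eigenvalues of the Fermi gas and of the Bose gas satisfy
\begin{equation}
E_n^{\rm F}-E_n^{\rm B}=E_n^0\Big[\frac{2^{1-D/2}}{D}\,\eta+O\Big(\eps\eta+\frac\eps N\Big)\Big].\label{split}
\end{equation}
\end{theorem}

\begin{proof}
Scale so that $\beta_0=1$. Then $E_n^0=\alpha$ and $(N!)^{|\sigma|}n=c_\alpha e^\alpha\zc(1)^N$. By Eq.~(\ref{Psi}),
\[
S(\beta)-\ln\frac n{c_\alpha}=-\alpha\ln\beta+\Psi_N(\beta)-\beta\Psi_N'(\beta),\qquad F(\beta)=\frac{\alpha(1+\ln\beta)-\Psi_N(\beta)}\beta .
\]
By Eq.~(\ref{cauchy}), the first expression has a zero $\beta_n=1+O(\eps)$. By Eq.~(\ref{doubling}), $\eps(\beta_n)\le C\eps$. Theorem~\ref{main} and Eq.~(\ref{legendre}) give
\begin{equation}
E_n=F(\beta_n)+O(\eps)=\alpha-\Psi_N(1)+O(N\eps^2+\eps),\label{nearby}
\end{equation}
where we used that $(1+\ln\beta)/\beta$ is stationary at $1$.

For real $\beta=1+O(\eps)$, the terms with $l\ge3$ in Eq.~(\ref{rho}) sum to $O(\eta^2)$. Evaluating the term $l=2$ by Lemma~\ref{complex} gives $\ln\rho_M=\sigma2^{-D/2}(M-1)/\zc(1)+O(\eps\eta)$. Summing over $M$, we obtain
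\begin{equation}
\Psi_N(\beta)=N\ln[1-\delta(\beta)]+\sigma2^{-1-D/2}(N-1)\eta+O(N\eps\eta).\label{virial}
\end{equation}
Eqs.~(\ref{nearby}) and (\ref{virial}) give Eq.~(\ref{first}).

The difference $\max F^{\rm F}-\max F^{\rm B}$ lies between the values of $F^{\rm F}-F^{\rm B}=(\Psi_N^{\rm B}-\Psi_N^{\rm F})/\beta$ at the two maximizers. By Eq.~(\ref{virial}), both values are $2^{-D/2}(N-1)\eta+O(N\eps\eta)$. This gives Eq.~(\ref{split}).
\end{proof}

The main term of Eq.~(\ref{split}) dominates when $\eps\ll1$ and $N\eta\gg\eps$. It is the value that the second virial coefficient predicts for the internal energy at fixed entropy. The theorem shows that it holds for each individual eigenvalue.

In our notation, the relative exchange correction in Eq.~(4.4) of Ref.~\cite{ZD} is
\begin{equation}
-\frac{2(N-1)}{D(N-1)^2+\sigma2^{1+D/2}D\,\kappa_NN/\eta},\qquad \kappa_N=\frac{\alpha^{D/2}\,\Gamma(1+\alpha-D/2)}{\Gamma(1+\alpha)}\xrightarrow[N\to\infty]{}1 .
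\end{equation}
For large $N$ with $N\eta\ll1$, it agrees with the exchange term of Eq.~(\ref{first}). In the thermodynamic limit, where $\eta$ is fixed, it tends to zero, whereas Eq.~(\ref{split}) shows that the true relative splitting is of order $\eta$.

\section{Topological effects on eigenvalues}\label{topology}

For a bounded planar domain with smooth boundary, perimeter $L$, and Euler characteristic $\chi$, and for $v=0$, one has \cite{Kac,MS}
\begin{equation}
z(\beta)=\frac V{4\pi\beta}-\frac L{8\sqrt{\pi\beta}}+\frac\chi6+o(1),\qquad\beta\to0.\label{kac}
\end{equation}
Ref.~\cite{ZD} finds from this a shift $-2\pi\chi/(3V)$ of the smoothed single-particle spectrum. For one particle, this shift is far below the known bounds on the remainder of the counting function. For many particles it can be proved for the eigenvalues themselves.

\begin{corollary}
Let $\Omega$ and $\tilde\Omega$ be two such domains with the same area and the same perimeter. For distinguishable particles, as $\beta_0\to0$ and $N\sqrt{\beta_0}\to\infty$,
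\begin{equation}
\frac{E_n(\Omega)-E_n(\tilde\Omega)}N\longrightarrow-\frac{2\pi}{3V}(\chi-\tilde\chi).
\end{equation}
\end{corollary}

\begin{proof}
For both domains $\eps=O(\sqrt{\beta_0})$, with constants depending on the domains. As in the proof of Theorem~\ref{expansion}, the maximizers of $F$ and $\tilde F$ are $\beta_0(1+o(1))$. At these points, Eq.~(\ref{kac}) gives
\[
F-\tilde F=-\frac N\beta\ln\frac z{\tilde z}=-\frac{2\pi N}{3V}(\chi-\tilde\chi)+o(N).
\]
The same then holds for $\max F-\max\tilde F$. The error in Theorem~\ref{main} is $O(\beta_0^{-1/2})=o(N)$.
\end{proof}

\section{Lower bounds for all eigenvalues: P\'olya's inequality}\label{lower}

The walls raise an eigenvalue by an amount of order $N\delta/\beta$, while the error in Theorem~\ref{main} is of order $\delta/\beta$. For large $N$ this determines the sign of $E_n-E_n^0$. The resulting statement needs no smallness assumption.

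\begin{theorem}\label{polya}
There is $N_0$, depending only on $D$, such that for all $N\ge N_0$, all $\Omega$ and $v$ as above, and all $E>0$,
\begin{equation}
\cN_N(E)\le[1-\delta(\alpha/E)]^{N/2}\,W_N(E).\label{polyaineq}
\end{equation}
Consequently $E_n>E_n^0$ for every $n\ge1$, for distinguishable particles and for fermions. In particular, the Dirichlet Laplacian on $\Omega^N\subset\R^{DN}$ satisfies P\'olya's conjecture.
\end{theorem}

\begin{proof}
Take $\sigma=0$ and scale so that $E=\alpha$. With $\delta=\delta(1)$,
\begin{equation}
c_\alpha e^EZ(1)=(1-\delta)^NW_N(E).\label{ident}
\end{equation}
Let $\delta_1>0$ be a sufficiently small constant depending only on $D$.

Suppose first that $\delta\le\delta_1$. Since $U(\beta)=\alpha/\beta-\Psi_N'(\beta)$, Eq.~(\ref{cauchy}) provides $\beta=1+O(\delta)$ with $U(\beta)=E$. This $\beta$ minimizes the convex function $\beta'\mapsto\beta'E+\ln Z(\beta')$, so $S(\beta)\le E+\ln Z(1)$. Eq.~(\ref{count}) with $y=0$, together with Eqs.~(\ref{doubling}) and (\ref{ident}), gives
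\[
\cN_N(E)\le(1+C\delta)(1-\delta)^NW_N(E)\le(1-\delta)^{N-C}W_N(E).
\]
This implies Eq.~(\ref{polyaineq}) for $N\ge2C$.

Suppose next that $\delta>\delta_1$. The elementary bound $\cN_N(E)\le e^EZ(1)$ and Eq.~(\ref{ident}) give $\cN_N(E)\le C\sqrt N(1-\delta)^NW_N(E)$. This implies Eq.~(\ref{polyaineq}) once $C\sqrt N(1-\delta_1)^{N/2}\le1$.

Each fermionic eigenstate corresponds to $N!$ eigenstates of distinguishable particles. Thus for $\sigma=0$ and $\sigma=-1$ we have $(N!)^{|\sigma|}n\le\cN_N(E_n)<W_N(E_n)$, which means $E_n>E_n^0$.
\end{proof}

\section{Conclusions}\label{conclusions}

We have shown that the entropy and the internal energy of an ideal gas at one real temperature determine an individual eigenvalue to within $C\eps/\beta$. The bound is uniform in the particle number, the container, and the external field, and its order is optimal for this formula. It yields the exchange energy and the topological shift of individual eigenvalues, and it proves P\'olya's conjecture for all sufficiently high Cartesian powers of an arbitrary open set of finite volume.

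The constants $\eps_0$, $C$, and $N_0$ have not been evaluated numerically, and Theorem~\ref{polya} does not settle P\'olya's conjecture for $\Omega$ itself. Theorem~\ref{main} does not cover strongly degenerate gases or interacting particles. The Lennard-Jones and hard-sphere formulas of Ref.~\cite{ZD} thus remain without error bounds.

\appendix

\section{A quantitative relation between counting functions and heat kernels}

This appendix does not use the results of the preceding sections.

\begin{theorem}\label{weyl}
For every $E>0$, with $\delta=\delta(1/E)$,
\begin{align}
|\cN_1(E)-W_1(E)|&\le C\,\delta\ln(2/\delta)\,W_1(E),\label{weyl1}\\
|\cN_K(E)-W_K(E)|&\le C_K\,\delta\,W_K(E),\qquad K\ge2,\label{weylK}
\end{align}
where $C_K$ depends only on $D$ and $K$.
\end{theorem}

As in the work of Berezin \cite{Berezin} and Li and Yau \cite{LY}, we compare $A$ with the free Laplacian through the Fourier transforms of its eigenfunctions. The main new step is the trace-norm estimate of Lemma~\ref{trace}, which holds in arbitrarily short energy windows. Its proof counts large singular values of a weighted free resolvent, an idea familiar from bounds on the spectral shift function \cite{Sobolev}.

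Functions on $\Omega$ are extended by zero, and $\Delta$ denotes the Laplacian on $\R^D$. We write $\|\cdot\|$ for the $L^2$ norm or the operator norm, $\|\cdot\|_1$ for the trace norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The free heat kernel is $p_t(x)=(4\pi t)^{-D/2}e^{-|x|^2/4t}$. The kernel of $e^{-tA}$ is continuous on $\Omega\times\Omega$, is set to zero elsewhere, and satisfies
\begin{equation}
0\le e^{-tA}(x,y)\le p_t(x-y).\label{dom}
\end{equation}
In particular, the orthonormal eigenfunctions $u_j$ of $A$, with eigenvalues $\lambda_j$, are bounded.

\subsection{The heat trace and the heat content}

Put $P(\Lambda)=\langle1_\Omega,A(A+\Lambda)^{-1}1_\Omega\rangle$ and $P=P(1)$. By the spectral theorem, $0<P(\Lambda)<V$, $P(\Lambda)\to0$ as $\Lambda\to\infty$, and
\begin{equation}
P(\Lambda')\le\max(1,\Lambda/\Lambda')\,P(\Lambda).\label{Pscale}
\end{equation}
The properties of $\delta$ listed in Section~\ref{method} therefore follow from the next lemma.

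\begin{lemma}\label{heat}
For all $\beta>0$, \ $cP(1/\beta)\le V\delta(\beta)\le CP(1/\beta)$.
\end{lemma}

\begin{proof}
By scaling, take $\beta=1$. Define
\[
M_t(x,y)=1_\Omega(x)p_t(x-y)-e^{-tA}(x,y),\qquad G_t(y)=\int M_t(x,x+y)\,dx .
\]
Then $0\le G_t\le Vp_t$ and $G_t(0)=\zc(t)-z(t)$. The mass $Q(t)=\int G_t=\langle1_\Omega,(1-e^{-tA})1_\Omega\rangle$ increases with $t$, and $Q(\frac12)$ is comparable to $P$. The operator identity $M_{2t}=M_te^{t\Delta}+e^{-tA}M_t$ and Eq.~(\ref{dom}) give
\begin{equation}
G_t*p_t\le G_{2t}\le2\,G_t*p_t.\label{sub}
\end{equation}
Hence $G_1(0)\le CQ(\frac12)$, which is the upper bound.

Let $r(t)=(\int|y|^4G_t\,dy)^{1/4}$. Eq.~(\ref{sub}) and Minkowski's inequality give
\[
r(2t)\le2^{1/4}\big[r(t)+C\sqrt t\,Q(t)^{1/4}\big].
\]
Since $r(t)\le C\sqrt t\,V^{1/4}$, iterating $k$ times yields
\[
r(\tfrac12)\le C2^{-k/4}V^{1/4}+CQ(\tfrac12)^{1/4}\sum_{j=1}^k2^{-j/4}.
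\]
Letting $k\to\infty$, we find $r(\frac12)^4\le CQ(\frac12)$. By Chebyshev's inequality, half the mass of $G_{1/2}$ lies in a ball $|y|\le C$. The first inequality in Eq.~(\ref{sub}) then gives $G_1(0)\ge cQ(\frac12)$.
\end{proof}

\subsection{A weight that replaces the boundary}

Let $h=(A+1)^{-1}1_\Omega$ and $g=1_\Omega-h$. Then $h\in H_0^1(\Omega)$, $0\le g,h\le1$, $\int g=P$, and
\begin{equation}
\int\nabla h\cdot\nabla f=\int(g-vh)f\qquad\text{for all }f\in H^1_0(\Omega).\label{heq}
\end{equation}
Let $u$ be a finite linear combination of eigenfunctions. The distribution $Bu=-\Delta u-Au$ on $\R^D$ contains the effects of the boundary and of the potential. It can be expressed through $g$.

\begin{lemma}\label{weight}
For such $u$ and for $0<\tau\le1$,
\begin{gather}
Bu=\Delta(gu)-2\operatorname{div}(g\nabla u)-g(Au+u),\label{Bform}\\
\|\sqrt g\,\nabla u\|^2\le\re\langle gu,Au\rangle+\tfrac12\|\sqrt g\,u\|^2,\label{cacc}\\
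\|\sqrt g\,(1-e^{\tau\Delta})u\|\le C\sqrt\tau\,\|\sqrt g\,\nabla u\|.\label{poinc}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^D)$. Test $Au$ against $h\varphi$ and subtract Eq.~(\ref{heq}) with $f=u\varphi$. The potential cancels, and we obtain
\[
\int(hAu-gu)\varphi=\int(h\nabla u-u\nabla h)\cdot\nabla\varphi=\int\big(2h\nabla u-\nabla(hu)\big)\cdot\nabla\varphi .
\]
Thus $hAu-gu=\Delta(hu)-2\operatorname{div}(h\nabla u)$ on $\R^D$. Substituting $h=1_\Omega-g$ gives Eq.~(\ref{Bform}).

Products of bounded functions in $H_0^1(\Omega)$ lie in $H_0^1(\Omega)$. We may therefore test $Au$ against $g\bar u=\bar u-h\bar u$ and use Eq.~(\ref{heq}) with $f=|u|^2$. The result is
\[
\re\langle gu,Au\rangle=\int g|\nabla u|^2-\frac12\int g|u|^2+\int v\Big(g+\frac h2\Big)|u|^2,
\]
which gives Eq.~(\ref{cacc}).

On $\Omega$ we have
\[
h=\int_0^te^{-r}e^{-rA}1_\Omega\,dr+e^{-t}e^{-tA}h\le1-e^{-t}+e^{-t}p_t*h .
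\]
Hence $p_t*g\le1-p_t*h\le e^tg$ on $\Omega$. By Jensen's inequality, and because $\nabla u=0$ outside $\Omega$,
\[
\int g\,(p_{2t}*|\nabla u|)^2\le\int(p_{2t}*g)|\nabla u|^2\le e^{2t}\int g|\nabla u|^2 .
\]
Eq.~(\ref{poinc}) now follows from $(1-e^{\tau\Delta})u=-\int_0^\tau\sum_i\partial_ip_t*\partial_iu\,dt$ and $|\nabla p_t|\le Ct^{-1/2}p_{2t}$.
\end{proof}

\subsection{The weighted free resolvent}

Let $n(\theta,T)$ be the number of singular values of $T$ that exceed $\theta$. We use the bounds $n(\theta,T)\le\|T\|_1/\theta$ and $n(\theta,T)\le\|T\|_2^2/\theta^2$, and Ky Fan's inequality $n(\theta+\theta',T+T')\le n(\theta,T)+n(\theta',T')$.

We also use the classical weak-type bound for triangular truncation; see Ref.~\cite{GK}. If $T$ is a trace-class operator on $L^2(\R^D)$ and $T_\pm$ has the kernel $1_{\{\pm(x_1-y_1)>0\}}T(x,y)$, then
\begin{equation}
n(\theta,T_\pm)\le C\|T\|_1/\theta.\label{triangular}
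\end{equation}
For completeness we recall the argument. It suffices to take $T\ge0$. Cut $\R^D$ into finitely many slabs in $x_1$, let $L$ be the strictly lower block-triangular part of $T$, and put $iH=L-L^*$. Then $T+iH$ is block triangular with the same diagonal blocks as $T$, so $|\det(1+(T+iH)/\theta)|\le e^{\tr T/\theta}$. The function $r\mapsto\ln|\det(1+(rT+iH)/\theta)|$ is nondecreasing for $r\ge0$, since its derivative is $\re\tr[(\theta+rT+iH)^{-1}T]\ge0$. Comparing $r=0$ with $r=1$ gives $2^{n(\theta,H)/2}\le e^{\tr T/\theta}$. As the slabs are refined, $iH\to T_+-T_-$ in the Hilbert--Schmidt norm. Since $T_++T_-=T$, Eq.~(\ref{triangular}) follows.

\begin{lemma}\label{resolvent}
Let $f$ be a polynomial and let $\tau,\theta>0$. There is $C'=C'(D,f,\tau,\theta)$ such that for $w=1+is$ with $0<s\le1$,
\begin{equation}
n\big(\theta,\ \sqrt g\,f(-i\nabla)\,e^{\tau\Delta}(-\Delta-w)^{-1}\sqrt g\,\big)\le C'P .
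\end{equation}
\end{lemma}

\begin{proof}
For a symbol $m$, write $T[m]=\sqrt g\,m(-i\nabla)\sqrt g$. Since $0\le g\le1$ and $\int g=P$,
\begin{equation}
\|T[m]\|_2^2\le CP\|m\|_{L^2}^2,\qquad \|T[m]\|_1\le CP\|m\|_{L^1}.\label{symbols}
\end{equation}
The first bound follows from the kernel of $T[m]$. The second follows by writing $T[m]$ as an integral of rank-one operators.

We may assume that $f$ is a monomial. Write $\xi=(\xi_1,\xi')$ and $f(\xi)e^{-\tau|\xi|^2}=\varphi(\xi_1)\psi(\xi')$, where $\varphi$ is entire. The part of the symbol $\varphi\psi/(|\xi|^2-w)$ with $|\xi'|>2$ is bounded in $L^2$ uniformly in $s$, so Eq.~(\ref{symbols}) handles it.

For $|\xi'|\le2$, define $\kappa$ by $\kappa^2=w-|\xi'|^2$ and $\operatorname{Im}\kappa>0$. Then $|\kappa|\le2$, and
\begin{equation}
\frac{\varphi(\xi_1)}{\xi_1^2-\kappa^2}=\frac{\varphi(\xi_1)-\ell(\xi_1)}{\xi_1^2-\kappa^2}+\frac{\varphi(\kappa)}{2\kappa(\xi_1-\kappa)}-\frac{\varphi(-\kappa)}{2\kappa(\xi_1+\kappa)},\label{fractions}
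\end{equation}
where $\ell$ is the linear interpolant of $\varphi$ at $\pm\kappa$. The first term is a second divided difference of $\varphi$, so it is uniformly bounded for $|\xi_1|\le3$. For $|\xi_1|>3$ it is at most $C'/|\xi_1|$, because $\ell$ has bounded coefficients. This term thus also contributes a symbol bounded in $L^2$.

The inverse Fourier transform of $(\xi_1-\kappa)^{-1}$ is supported in $x_1\ge0$, and that of $(\xi_1-\bar\kappa)^{-1}$ is supported in $x_1\le0$. The second term of Eq.~(\ref{fractions}) therefore contributes the truncation $T[m]_+$, where
\[
m(\xi)=1_{\{|\xi'|\le2\}}\frac{\psi(\xi')\varphi(\kappa)}{2\kappa}\Big(\frac1{\xi_1-\kappa}-\frac1{\xi_1-\bar\kappa}\Big).
\]
The bracket has $L^1(d\xi_1)$ norm $2\pi$. Hence, uniformly in $s$,
\[
\|m\|_{L^1}\le C'\int_{|\xi'|\le2}\big|1-|\xi'|^2\big|^{-1/2}d\xi'<\infty .
\]
Eqs.~(\ref{triangular}) and (\ref{symbols}) give the required bound for this term. The third term is treated in the same way with the opposite truncation. Ky Fan's inequality combines the pieces.
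\end{proof}

\subsection{Short energy windows}

\begin{lemma}\label{trace}
Let $I\subset[0,3]$ be a closed interval of length $|I|>0$. Let $\Pi=1_I(A)$ and $\Pi_0=1_I(-\Delta)$. Then
\begin{equation}
\|\Pi_0B\Pi\|_1\le C|I|P .
\end{equation}
\end{lemma}

\begin{proof}
First take $I=[1-s,1]$ with $0<s\le1$. Put $w=1+is$ and $R_0=(-\Delta-w)^{-1}$. For $u$ in the range of $\Pi$, let
\[
u_*=(A-w)u,\qquad Yu=(\sqrt g\,u,\ \sqrt g\,\nabla u,\ \sqrt g\,Au)\in L^2(\R^D)^{D+2}.
\]
The map $u\mapsto u_*$ sends the range of $\Pi$ to itself and has norm at most $2s$. By Eq.~(\ref{cacc}), there is $C_1=C_1(D)$ such that
\begin{equation}
\|Yu\|\le C_1\big(\|\sqrt g\,u\|+\|\sqrt g\,u_*\|\big).\label{Ybound}
\end{equation}
By Eq.~(\ref{Bform}), $Bu=\sum_if_i(-i\nabla)\sqrt g\,(Yu)_i$ with fixed polynomials $f_i$. Since $(-\Delta-w)u=u_*+Bu$, we obtain
\begin{equation}
\sqrt g\,u=\sqrt g\,(1-e^{\tau\Delta})u+\sqrt g\,e^{\tau\Delta}R_0u_*+TYu,\label{closed}
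\end{equation}
where $T$ is the row of operators $\sqrt g\,f_i(-i\nabla)e^{\tau\Delta}R_0\sqrt g$.

By Eq.~(\ref{poinc}), we can fix $\tau=\tau(D)$ so that the first term on the right of Eq.~(\ref{closed}) has norm at most $\|Yu\|/(4C_1)$. By Lemma~\ref{resolvent}, $T$ has norm at most $1/(4C_1)$ on a subspace of codimension at most $CP$. Let $\Pi'$ be the orthogonal projection onto the set of those $u$ in the range of $\Pi$ for which $Yu$ lies in this subspace. Then $\Pi-\Pi'$ has rank at most $CP$. For $u$ in the range of $\Pi'$, Eqs.~(\ref{Ybound}) and (\ref{closed}) give
\begin{equation}
\|Yu\|\le2C_1\big(\|\sqrt g\,e^{\tau\Delta}R_0u_*\|+\|\sqrt g\,u_*\|\big).\label{good}
\end{equation}
We have
\[
\|\sqrt g\,e^{\tau\Delta}R_0\|_2^2=\frac P{(2\pi)^D}\int\frac{e^{-2\tau|\xi|^2}\,d\xi}{(|\xi|^2-1)^2+s^2}\le\frac{CP}s,\qquad \|\sqrt g\,\Pi\|_2^2\le e\,p_1(0)P .
\]
Squaring Eq.~(\ref{good}) and summing over an orthonormal basis therefore gives $\|Y\Pi'\|_2^2\le CsP$.

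The shell $\{\xi:|\xi|^2\in I\}$ has volume at most $Cs$, so $\|\Pi_0f_i(-i\nabla)\sqrt g\|_2^2\le CsP$. Multiplying the two Hilbert--Schmidt bounds gives $\|\Pi_0B\Pi'\|_1\le CsP$. On the other hand,
\[
\|\Pi_0B\Pi\|\le\|\Pi_0(-\Delta-1)\|+\|(A-1)\Pi\|\le2s,
\]
so the rank bound gives $\|\Pi_0B(\Pi-\Pi')\|_1\le CsP$. This proves the lemma when $\max I=1$.

For general $\Lambda=\max I$, scaling gives the bound $C|I|\Lambda^{D/2}P(\Lambda)$. Since $D\ge2$ and $\Lambda\le3$, Eq.~(\ref{Pscale}) shows that this is at most $C|I|P$.
\end{proof}

\subsection{Proof of Theorem~\ref{weyl}}

By scaling, take $E=1$. Let $\hat u_j$ be the unitary Fourier transform of $u_j$. Define a positive measure $\nu$ on pairs $(a,b)\in[0,\infty)^2$ by
\begin{equation}
\nu(X\times X')=\sum_{\lambda_j\in X}\int_{|\xi|^2\in X'}|\hat u_j(\xi)|^2\,d\xi .
\end{equation}
Its first marginal is $d\cN_1$. Its second marginal is $dW_1$, because $\sum_j|\hat u_j(\xi)|^2=V/(2\pi)^D$. Thus
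\[
R(x):=\cN_1(x)-W_1(x)=\nu\{a\le x\}-\nu\{b\le x\}.
\]
Only the set $J_x=\{\min(a,b)\le x<\max(a,b)\}$ contributes to this difference. Throughout the proof $0\le x\le1$, so that $J_x\subset J:=\{\min(a,b)\le1\}$.

\paragraph{Mass away from the diagonal.}
For intervals $X,X'\subset I\subset[0,3]$, Lemma~\ref{trace} gives
\begin{equation}
\Big|\int_{X\times X'}(b-a)\,d\nu\Big|=\Big|\sum_{\lambda_j\in X}\langle u_j,1_{X'}(-\Delta)Bu_j\rangle\Big|\le C|I|P.\label{cut}
\end{equation}
For $0<s\le\frac12$, let $\Sigma_s=\{s<|a-b|\le2s\}$, and tile the quadrant by squares of side $s/4$. On a square that meets $\Sigma_s\cap J$, the function $b-a$ has constant sign and modulus at least $s/2$. Both sides of the square lie in a subinterval of $[0,3]$ of length at most $3s$. By Eq.~(\ref{cut}), the square has mass at most $CP$. The set $\Sigma_s\cap J_x$ meets $O(1)$ squares, and $\Sigma_s\cap J$ meets $O(1/s)$ squares. Hence
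\begin{equation}
\nu(\Sigma_s\cap J_x)\le CP,\qquad \nu(\Sigma_s\cap J)\le CP/s.\label{strips}
\end{equation}
For larger $|a-b|$, we use Eq.~(\ref{dom}) and Lemma~\ref{heat}:
\[
\int(e^{-a/2}-e^{-b/2})^2\,d\nu=\iint M_{1/2}(y,y')^2\,dy\,dy'\le\zc(1)-z(1)\le CP .
\]
The middle step is the inequality $(p-p')^2\le p^2-p'^2$ for $0\le p'\le p$. It follows that
\begin{equation}
\nu(J\cap\{|a-b|>1\})\le CP.\label{tail}
\end{equation}

\paragraph{One particle.}
Let $k_*\ge1$ be the least integer with $2^{-k_*}\le P/V$. Split $\nu=\sum_{k=0}^{k_*}\nu_k$ by restricting to $\{|a-b|>1\}$ for $k=0$, to $\Sigma_{2^{-k}}$ for $0<k<k_*$, and to $\{|a-b|\le2^{1-k_*}\}$ for $k=k_*$. Put $R_k(x)=\nu_k\{a\le x\}-\nu_k\{b\le x\}$. Then
\begin{equation}
\sup_{[0,1]}|R_k|\le CP,\qquad |dR_k|([0,1])\le C2^kP.\label{pieces}
\end{equation}
For $k<k_*$, this follows from Eqs.~(\ref{strips}) and (\ref{tail}). For $k=k_*$, the first bound holds because $\nu\{|b-x|\le2^{1-k_*}\}\le C2^{-k_*}V\le CP$. The second holds because $\cN_1(1)+W_1(1)\le CV\le C2^{k_*}P$.

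Summing over $k$ gives $|R(1)|\le C(k_*+1)P\le CP\ln(2V/P)$. By Lemma~\ref{heat}, this is Eq.~(\ref{weyl1}).

\paragraph{The term linear in the remainder.}
We have $\int_0^xR=\int[(x-a)_+-(x-b)_+]\,d\nu$. The integrand equals $b-a$ on $[0,x]^2$, has modulus at most $\min(1,|a-b|)$ on $J_x$, and vanishes elsewhere. Eqs.~(\ref{cut}), (\ref{strips}), and (\ref{tail}) give
\[
\Big|\int_0^xR(y)\,dy\Big|\le CP+CP\sum_{k\ge0}2^{-k}\le CP .
\]
For $D\ge2$, the density $W_1'$ is nondecreasing and at most $CV$ on $(0,1]$. Integration by parts therefore gives
\begin{equation}
|(dR*dW_1)([0,x])|=\Big|\int_0^xR(y)W_1'(x-y)\,dy\Big|\le CPV.\label{linear}
\end{equation}

\paragraph{The term quadratic in the remainder.}
The quantity
\[
(dR_k*dR_l)([0,x])=\int_{[0,x]}R_k(x-y)\,dR_l(y)
\]
is symmetric in $k$ and $l$. In Eq.~(\ref{pieces}) we may thus use the variation bound for the smaller index and the supremum bound for the larger one. This gives
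\begin{equation}
|(dR*dR)([0,x])|\le CP^2\sum_{k,l=0}^{k_*}2^{\min(k,l)}\le CP^2\,2^{k_*}\le CPV.\label{quadratic}
\end{equation}
This is the step in which the logarithm disappears.

\paragraph{Several particles.}
Expand $d\cN_K=(dW_1+dR)^{*K}$ for $K\ge2$. Every term other than $dW_K$ contains the factor $dR*dW_1$ or the factor $dR*dR$. Each of the remaining $K-2$ factors has total variation at most $CV$ on $[0,1]$. Eqs.~(\ref{linear}) and (\ref{quadratic}) give
\[
|\cN_K(1)-W_K(1)|\le C_KPV^{K-1}.
\]
By Lemma~\ref{heat}, this is Eq.~(\ref{weylK}).\hfill$\square$

\end{document}
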